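# A short proof of the Mihula–Vybíral formula for derivatives of radial functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihula and Vybíral expressed the squared Frobenius norm of the $n$-th derivative tensor of a radial function as a weighted sum of $\lfloor n/2\rfloor+1$ squares. We derive their formula from one Taylor expansion and the formula for the Laplacian of $|y|^{2j}$. The proof needs no induction on the order or the dimension, and no summation identity. It also shows that the formula is Pythagoras' theorem for an explicit orthogonal decomposition of the tensor.

## 1. The theorem and earlier work

Write
$$
\|\nabla^n f(x)\|^2=\sum_{i_1,\dots,i_n=1}^d\bigl(\partial_{i_1}\cdots\partial_{i_n}f(x)\bigr)^2,
\qquad
\mathcal Dg(r)=\frac{g'(r)}{r}.
$$
Empty products and $(-1)!!$ equal $1$.

**Theorem** (Mihula–Vybíral [1, Theorem 1]). *Let $n\ge1$, $d\ge2$, and let $f(x)=g(|x|)$ be a smooth radial function of $x\in\mathbb R^d$. Then, with $r=|x|$,*
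$$
\|\nabla^n f(x)\|^2=\sum_{j=0}^{\lfloor n/2\rfloor}\alpha^d_{n,j}\,\bigl[(\mathcal D^jg)^{(n-2j)}(r)\bigr]^2,
\qquad
\alpha^d_{n,j}=\binom n{2j}(2j-1)!!\prod_{k=0}^{j-1}(d-1+2k).
\tag{1}
$$

At $r=0$, the functions $\mathcal D^jg$ are understood as their smooth extensions.

**The known proof.** To my knowledge, the only proof of (1) in the literature is the original one, by induction on $n$. Let $T_ng$ denote the right side of (1). A Leibniz-rule lemma, proved by rearranging three multi-index sums, reduces the theorem to the recurrence
$$
T_{n+1}g=r^2\,T_n\mathcal Dg+nr\,(T_{n-1}\mathcal Dg)'+n(d+n-1)\,T_{n-1}\mathcal Dg .
$$
The recurrence is then verified term by term. This takes a commutation formula for $\mathcal D$, two identities for the $\alpha^d_{n,j}$, and separate treatment of the boundary terms for even and odd $n$.

**Related work.** Lyons and Zumbrun [2] expressed the individual partial derivatives of a radial function through $\mathcal D$.

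The closest work to ours is that of Morii, Sato and Sawano [3], who computed $\|\nabla^n f\|$ for $f=|x|^s$ and $f=\log|x|$. They evaluate at a point on a coordinate axis and separate the axial variable from the remaining variables $y\in\mathbb R^{d-1}$. We use this idea too. For analytic profiles they obtain a sum of squares [3, Proposition 3.6], in which each squared quantity is a binomial sum of power series coefficients. They do not identify these sums with multiples of $(\mathcal D^jg)^{(n-2j)}$. They find the weights by induction on the dimension, using a binomial identity proved by a second induction [3, Lemma 3.3 and Proposition 3.7].

**What is new.** The contribution is the direct proof of (1) in Section 2. Two observations replace the computations in [1] and [3].

* In the variable $s=|y|^2/2$, the operator $\mathcal D$ is just $\partial_s$. The numbers $(\mathcal D^jg)^{(m)}(r)$ are therefore ordinary partial derivatives of a function of two variables, and Taylor's theorem produces them with no sums to evaluate.
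* The squared norm is obtained by applying the degree-$n$ Taylor term to itself as a differential operator. This produces the weights directly as products.

The pairing $P(\partial)Q$ behind the second observation is the classical Fischer (or Bombieri) inner product; see, for example, [4]. Its use with powers of the Laplacian is standard in the theory of spherical harmonics. No result from [1]–[4] is used in the proof.

## 2. Proof of the theorem

If $U$ is an orthogonal matrix, then $f=f\circ U$, so the chain rule gives $\nabla^nf(x)=(U^{T})^{\otimes n}\,\nabla^nf(Ux)$. The matrix $(U^{T})^{\otimes n}$ is orthogonal, so $\|\nabla^nf(x)\|$ depends only on $r$. We may therefore take $x=(r,0,\dots,0)$. Assume for now that $r>0$.

Let
$$
P(v)=\frac1{n!}\sum_{i_1,\dots,i_n=1}^d\partial_{i_1}\cdots\partial_{i_n}f(x)\;v_{i_1}\cdots v_{i_n}
$$
be the term of degree $n$ in the Taylor expansion of $f(x+v)$. Let $P(\partial)$ be the operator obtained by replacing each $v_i$ with $\partial/\partial v_i$. The $n$-th derivatives of $P$ are those of $f$ at $x$, so
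$$
\|\nabla^nf(x)\|^2=n!\,P(\partial)P. \tag{2}
$$

**Step 1: find $P$.** Write $v=(t,y)\in\mathbb R\times\mathbb R^{d-1}$. Then
$$
f(x+v)=G\bigl(t,\tfrac12|y|^2\bigr),\qquad\text{where}\quad G(t,s)=g\Bigl(\sqrt{(r+t)^2+2s}\Bigr).
$$
The function $G$ is smooth near $(0,0)$, and differentiating it in $s$ replaces $g$ with $\mathcal Dg$. Hence $\partial_s^jG(t,0)=(\mathcal D^jg)(r+t)$, and so $\partial_t^m\partial_s^jG(0,0)=(\mathcal D^jg)^{(m)}(r)$. Taylor's theorem for $G$ gives
$$
f(x+v)=\sum_{m+j\le n}(\mathcal D^jg)^{(m)}(r)\,\frac{t^m}{m!}\,q_j(y)+o(|v|^n),
\qquad q_j(y)=\frac{|y|^{2j}}{2^j\,j!}.
$$
The term with indices $(m,j)$ is homogeneous of degree $m+2j$ in $v$. By uniqueness of Taylor expansions,
$$
P=\sum_{j=0}^{\lfloor n/2\rfloor}(\mathcal D^jg)^{(n-2j)}(r)\;Q_j,
\qquad Q_j=\frac{t^{n-2j}}{(n-2j)!}\,q_j(y). \tag{3}
$$

**Step 2: apply $P$ to itself.** With $\Delta$ the Laplacian in $y\in\mathbb R^{d-1}$, we have
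$$
n!\,Q_j(\partial)=\frac{n!}{(n-2j)!\,2^j\,j!}\;\partial_t^{\,n-2j}\Delta^j
=\binom n{2j}(2j-1)!!\;\partial_t^{\,n-2j}\Delta^j .
$$
This operator kills $Q_i$ for $i\ne j$, since it differentiates too often in $t$ if $i>j$ and too often in $y$ if $i<j$. For $j\ge1$, the elementary formula $\Delta|y|^{2j}=2j(d+2j-3)|y|^{2j-2}$ says that $\Delta q_j=(d+2j-3)\,q_{j-1}$. Therefore
$$
\partial_t^{\,n-2j}\Delta^jQ_j=\Delta^jq_j=\prod_{k=0}^{j-1}(d-1+2k),
$$
and altogether
$$
n!\,Q_j(\partial)Q_i=\alpha^d_{n,j}\,\delta_{ij}. \tag{4}
$$
Substituting (3) into (2) and using (4) gives (1) for $r>0$.

**The origin.** The profile $g(t)=f(t,0,\dots,0)$ is smooth and even. So is $\mathcal Dg(t)=\int_0^1g''(ut)\,du$, and hence so is every $\mathcal D^jg$. Both sides of (1) are thus continuous at $x=0$, so (1) holds there as well. ∎

For $x\neq0$, the proof uses only that $g$ is of class $C^n$ near $|x|$.

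## 3. Two by-products

This section is not needed for the theorem. It records what the same proof gives for two questions raised in [1].

### The meaning of the coefficients

For $n=2$, formula (1) is the sum of the squared eigenvalues of the Hessian. The second open problem in [1, Section 4.5] asks for an analogue for $n\ge3$ that explains the numbers $\alpha^d_{n,j}$.

Fix $x\ne0$ and put $e=x/|x|$. Regard $Q_j$ as a polynomial in $v\in\mathbb R^d$ by setting $t=e\cdot v$ and $y=v-te$. Let $E_j=\nabla^nQ_j$. This is a symmetric tensor which depends on $e$ but not on $g$.

**Corollary.** *The tensors $E_0,\dots,E_{\lfloor n/2\rfloor}$ form an orthogonal basis of the space of symmetric $n$-tensors that are invariant under all orthogonal maps fixing $e$. Moreover,*
$$
\nabla^nf(x)=\sum_{j=0}^{\lfloor n/2\rfloor}(\mathcal D^jg)^{(n-2j)}(r)\,E_j,
\qquad
\|E_j\|^2=\alpha^d_{n,j}.
$$

*Proof.* Choose orthonormal coordinates in which $e$ is the first basis vector. Applying $\nabla^n$ to (3) gives the expansion. As in (2), we have $\langle E_j,E_i\rangle=n!\,Q_j(\partial)Q_i$, so (4) gives the orthogonality and the norms.

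Invariant symmetric $n$-tensors correspond to homogeneous polynomials of degree $n$ in $(t,y)$ that are invariant under $O(d-1)$ acting on $y$. Such a polynomial is determined by its restriction to $y=(\rho,0,\dots,0)$, and this restriction is even in $\rho$. The polynomial is therefore a linear combination of the $t^{n-2j}|y|^{2j}$, that is, of the $Q_j$. ∎

For $n=2$, the tensors $E_0=e\otimes e$ and $E_1=I-e\otimes e$ are the projections onto the radial and tangential directions. The corollary is then the spectral decomposition of the Hessian, with eigenvalues $g''(r)$ and $g'(r)/r$ of multiplicities $\alpha^d_{2,0}=1$ and $\alpha^d_{2,1}=d-1$. For general $n$, the numbers $(\mathcal D^jg)^{(n-2j)}(r)$ take the place of the eigenvalues, and the $\alpha^d_{n,j}$ take the place of the multiplicities.

### Block-radial functions

The third open problem in [1, Section 4.5] asks, among other things, about other types of symmetry. Our proof applies directly to functions that are radial in each of several blocks of variables.

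**Proposition.** *Let $f(x_1,\dots,x_p)=g(r_1,\dots,r_p)$, where $x_l\in\mathbb R^{d_l}$, $d_l\ge2$, $r_l=|x_l|>0$, and $g$ is of class $C^n$. For $\nu\in\mathbb N_0^p$, put $\mathcal D^\nu=\prod_l(r_l^{-1}\partial_{r_l})^{\nu_l}$. Then*
$$
\|\nabla^nf\|^2=\sum_{\substack{\mu,\nu\in\mathbb N_0^p\\ |\mu|+2|\nu|=n}}
\frac{n!}{\mu!\,\nu!\,2^{|\nu|}}\,
\Bigl(\prod_{l=1}^p\prod_{k=0}^{\nu_l-1}(d_l-1+2k)\Bigr)\,
\bigl[\partial^\mu\mathcal D^\nu g\bigr]^2 .
$$

*Proof.* Rotate each block so that $x_l=(r_l,0,\dots,0)$. Step 1, with one pair of variables $(t_l,s_l)$ for each block, gives
$$
P=\sum_{|\mu|+2|\nu|=n}(\partial^\mu\mathcal D^\nu g)\,Q_{\mu\nu},
\qquad
Q_{\mu\nu}=\prod_{l=1}^p\frac{t_l^{\mu_l}}{\mu_l!}\,q_{\nu_l}(y_l).
$$
If $(\mu,\nu)$ and $(\mu',\nu')$ are distinct indices in this sum, then $\mu_l>\mu_l'$ or $\nu_l>\nu_l'$ for some $l$. Hence $Q_{\mu\nu}(\partial)Q_{\mu'\nu'}=0$. The diagonal terms factor over the blocks:
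$$
Q_{\mu\nu}(\partial)Q_{\mu\nu}=\prod_{l=1}^p\frac{\Delta_{y_l}^{\nu_l}\,q_{\nu_l}(y_l)}{\mu_l!\,2^{\nu_l}\,\nu_l!}.
$$
The numerators were computed in Step 2, and (2) gives the result. ∎
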